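# Approximating boxicity, cubicity and poset dimension within $n/(\log n)^{3/2-o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiga, Babu and Chandran approximate boxicity and poset dimension in polynomial time within a factor $O(n\sqrt{\log\log n}/\sqrt{\log n})$, and cubicity within a slightly larger factor. For all three problems we obtain the ratio $O(n(\log\log n)^6/(\log n)^{3/2})$ by a randomized algorithm, and $O(n(\log\log n)^2/\log n)$ by a deterministic one. The algorithms construct the corresponding representations.

## 1. Introduction

The *boxicity* $\operatorname{box}(G)$ of a graph is the least $k$ such that $G$ is the intersection graph of axis-parallel boxes in $\mathbb R^k$. The *cubicity* $\operatorname{cub}(G)$ is defined in the same way with unit cubes. The *dimension* of a poset is the least number of linear extensions whose intersection is the poset.

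### Previous results

Adiga, Babu and Chandran [1] gave deterministic polynomial-time algorithms with ratio $O(n\sqrt{\log\log n}/\sqrt{\log n})$ for boxicity and $O(n(\log\log n)^{3/2}/\sqrt{\log n})$ for cubicity. They obtained the first ratio also for poset dimension, interval dimension, Ferrers dimension, chain cover number, and the threshold dimension of split and co-bipartite graphs. To my knowledge these are still the best known ratios.

Chalermsook, Laekhanukit and Nanongkai [4] showed that ratio $n^{1-\varepsilon}$ is impossible for boxicity and poset dimension unless NP = ZPP.

There is related progress in other settings. The dimension of a poset given with a planar diagram can be approximated within a constant factor [3]. Minimum biclique cover can be approximated within $O(n/\log n)$ [5]. Hodor, Micek and Trotter [10] proved that posets with no standard example of order $k$ have dimension $O(kn^{1-1/(2^{k-1}-1)}\log n)$. This last bound is sublinear only for $k=O(\log\log n)$, so it does not improve the worst-case ratio.

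### New results

**Theorem 1.** Each of the following parameters has a randomized polynomial-time approximation algorithm with ratio
$$O\!\left(\frac{n(\log\log n)^6}{(\log n)^{3/2}}\right),$$
where $n$ is the number of vertices or elements:

- boxicity and cubicity of graphs;
- dimension of posets and Ferrers dimension of digraphs;
- chain cover number of bipartite graphs;
- threshold dimension of split and co-bipartite graphs.

The algorithm always outputs a valid representation or cover. It attains the ratio with probability at least $1-2^{-n}$.

**Theorem 2.** The same problems have deterministic polynomial-time approximation algorithms with ratio $O(n(\log\log n)^2/\log n)$.

Both ratios also apply to the value of interval dimension. Indeed, the interval dimension of an $n$-element poset equals the dimension of an efficiently constructible poset with at most $2n$ elements (see [1, §4.1]).

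### Method

All these problems amount to covering the ones of a matrix by chains. A cover with $n$ chains is trivial, so it suffices to do substantially better when the optimum $d$ is small. We ignore $\log\log n$ factors in this outline.

Section 3 arranges rows in binary trees and optimizes over the leaf orders of each tree. This gains a factor $2^h/d$ over covering one row at a time, provided $hd\lesssim\log n$. It already proves Theorem 2.

Sections 4 and 5 handle $d>\log n$. We show that either a random tree yields a good chain, or we can find a submatrix with optimum at most $s\approx d/\log n$ that retains about a $2^{-s}$ fraction of the weight of its rows. Section 3 recovers this loss when $s^2\lesssim\log n$, which gives the exponent $3/2$.

The links with chain covers are known; see [2, 11]. The packing argument in Section 3 is Dudley's [8], and pairing nearby rows is in the spirit of Chazelle and Welzl [6]. Section 4 uses the symmetry arguments of geometric random sampling [7] and min-wise hashing [9]. We prove what we need of each.

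**Conventions.** Logarithms are to base 2. We assume that $n$ is sufficiently large, and put
$$L=\log n,\qquad \ell=\lceil\log L\rceil .$$
Weights are nonnegative rationals of polynomial bit length. Randomized algorithms may sample from explicitly given rational distributions.

## 2. Chain covers

Let $M$ be a 0/1 matrix with row set $A$ and column set $B$, where $|A|,|B|\le n$. We identify $M$ with its set of ones and write $N(a)=\{b:M(a,b)=1\}$.

A *chain* is a set $F\subseteq M$ whose rows $\{b:(a,b)\in F\}$ are nested. Let $\operatorname{ch}(M)$ be the least number of chains with union $M$. One chain per row gives a cover of size at most $n$.

A sequence $\pi=(a_1,\dots,a_k)$ of distinct rows defines the chain
$$F(\pi)=\{(a_j,b): 1\le j\le k,\ b\in N(a_1)\cap\dots\cap N(a_j)\}.$$
The chain that $\pi$ defines in a submatrix is contained in the chain it defines in $M$.

**Theorem 3.** There are an absolute constant $c>0$ and two polynomial-time algorithms that always output a cover of $M$ by chains of the form $F(\pi)$, with the following guarantees.

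**(a)** The first is deterministic. For every integer $d\ge\max(1,\operatorname{ch}(M))$, its cover has size $O(dL\,n^{1-1/(16d\ell)})$.

**(b)** The second is randomized. If $\operatorname{ch}(M)\le cL^{3/2}/\ell^6$, its cover has size $O(n/L^3)$ with probability at least $1-2^{-n}$.

### Deduction of Theorems 1 and 2

Instances with optimum zero are trivial, so let $\mathrm{opt}\ge1$. For each problem we give a matrix $M$ such that:

1. $\operatorname{ch}(M)\le2\,\mathrm{opt}$;
2. a cover by $f$ chains $F(\pi)$ efficiently yields a solution of size $O((f+1)L)$;
3. a solution of size $O(n)$ can be found efficiently.

We return the smaller of the two solutions.

If $2\,\mathrm{opt}\le cL^{3/2}/\ell^6$, Theorem 3(b) gives size $O(n/L^2)$. Otherwise the solution of size $O(n)$ has ratio $O(n\ell^6/L^{3/2})$. This gives Theorem 1.

If $2\,\mathrm{opt}\le L/(64\ell^2)$, Theorem 3(a) with $d=2\,\mathrm{opt}$ gives size $O(\mathrm{opt}\cdot n/L^2)$, because $n^{-1/(16d\ell)}\le L^{-4}$. Otherwise the solution of size $O(n)$ has ratio $O(n\ell^2/L)$. This gives Theorem 2.

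It remains to give the matrices. For the first three problems, $A=B$ and the diagonal of $M$ is zero. Given $\pi=(a_1,\dots,a_k)$, let $\alpha(v)$ be the first $j$ with $M(a_j,v)=0$, and let $\beta(v)$ be the position of $v$ in $\pi$. Either value is $k+1$ if there is no such index. Then
$$\alpha(v)\le\beta(v),\qquad (u,v)\in F(\pi)\iff\beta(u)<\alpha(v).$$

*Boxicity.* Let $M(u,v)=1$ if $u$ and $v$ are distinct and nonadjacent. Each coordinate of a box representation gives two chains, "$u$ lies left of $v$" and "$u$ lies right of $v$". Hence $\operatorname{ch}(M)\le2\operatorname{box}(G)$. Conversely, the intervals $[\alpha(u),\beta(u)]$ and $[\alpha(v),\beta(v)]$ are disjoint exactly when $(u,v)$ or $(v,u)$ belongs to $F(\pi)$. So each chain costs one dimension.

*Cubicity.* Use the same matrix, noting that $\operatorname{box}(G)\le\operatorname{cub}(G)$. Binary labels give $2\lceil L\rceil$ vertex sets $X$ such that every ordered pair of distinct vertices has $u\in X$ and $v\notin X$ for some $X$. For each $\pi$ and $X$, give the centre of the cube of $v$ the coordinate
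$$\frac{\beta(v)}{k+1}\ \text{ if } v\in X,\qquad 1+\frac{\alpha(v)}{k+1}\ \text{ if } v\notin X.$$
The pairs whose coordinates differ by more than 1 are exactly those with $u\in X$, $v\notin X$ and $(u,v)\in F(\pi)$. This proves property 2. For property 3, use one coordinate per vertex $v$, equal to 0 at $v$, 1 at its neighbours, and 2 elsewhere.

*Poset dimension.* Let $M(u,v)=1$ if $u\not\le v$. A linear extension gives the chain "$v$ precedes $u$", so $\operatorname{ch}(M)\le\mathrm{opt}$. Conversely, $u\le v$ implies $\alpha(u)\ge\alpha(v)$. Sorting by decreasing $\alpha$, with ties broken by a fixed linear extension, therefore gives a linear extension. In it, $v$ precedes $u$ for every $(u,v)\in F(\pi)$. So each chain costs one linear extension.

*Chain cover number and Ferrers dimension.* These are $\operatorname{ch}(M)$ for the biadjacency matrix and for the complement of the adjacency matrix, respectively.

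*Threshold dimension.* Partition the vertices into a clique $X$ and a set $Y$ that is independent or a clique. Let $M$ be the adjacency matrix between $X$ and $Y$. Every threshold subgraph meets $X\times Y$ in a chain. Conversely, a chain together with the clique on $X$ is a threshold graph, and one further threshold graph covers the edges inside $Y$. ∎

### Hidden coordinates

If $\operatorname{ch}(M)\le d$, there are reals $x_i(a)$ and $y_i(b)$, with one index $i\in\{1,\dots,d\}$ per chain, such that
$$M(a,b)=1\iff x_i(a)>y_i(b)\text{ for some }i. \tag{1}$$
These numbers are used only in the analysis. The algorithms do not know them.

For nonempty $C\subseteq A$ and $D\subseteq B$, put
$$x_i(C)=\max_{a\in C}x_i(a),\qquad y_i(D)=\min_{b\in D}y_i(b),$$
$$I(C,D)=\{i:x_i(C)>y_i(D)\},\qquad r(C,D)=|I(C,D)|.$$
The set $I(C,D)$ can only shrink when $C$ or $D$ shrinks. Only its coordinates produce ones in the submatrix $M[C,D]$, so
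$$\operatorname{ch}(M[C,D])\le r(C,D). \tag{2}$$

## 3. Matrices with a small chain cover

Let $w$ be a weight function supported on $M$. A *row tree* is a rooted tree whose internal nodes have one or two children and whose leaves are labelled by rows. Ordering the children at every node gives an *ordering* $\pi=(a_1,\dots,a_k)$ of the labels. Its *value* is
$$\sum_{j=1}^k\ \sum_{b\in N(a_1)\cap\dots\cap N(a_j)}w(a_j,b).$$
If the labels are distinct, the value is $w(F(\pi))$.

**Lemma 4.** A maximum-value ordering of a row tree of depth $h$ can be found in time $4^h\operatorname{poly}(n)$.

*Proof.* Let $N(v)$ be the intersection of the sets $N(a)$ over all labels below the node $v$. Let $V(v,D)$ be the optimum for the subtree at $v$ when only columns in $D$ count. This is immediate at a leaf, and is inherited from the child at a unary node. If $v$ has children $v_1,v_2$, it is the larger of
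$$V(v_1,D)+V(v_2,D\cap N(v_1))$$
and the same expression with $v_1,v_2$ exchanged. Each call makes at most four recursive calls. ∎

**Lemma 5.** Let $M$ have $m$ rows and total weight $W$, and let $1\le h\le L$ be an integer. In deterministic polynomial time one can find a sequence $\pi$ of distinct rows such that, for every integer $s\ge\max(1,\operatorname{ch}(M))$,
$$w(F(\pi))\ge\frac{W}{2s\,(m2^{-h}+L^{8hs})}.$$

*Proof.* Fix a representation (1) with $s$ coordinates. For $C\subseteq A$, define a pseudometric on the rows by
$$\rho_C(a,a')=\frac{w\bigl(C\times(N(a)\triangle N(a'))\bigr)}{w(C\times B)},$$
with $\rho_C=0$ if the denominator is zero. Let $g(k)$ be the largest power of two dividing $k$, and put
$$\varepsilon_k=\frac{4^{-g(k)}}{4h^2}.$$

**Step 1: nested partitions.** Start with $\mathcal P_0=\{A\}$. For $1\le k<h$, obtain $\mathcal P_k$ by splitting each cell $C_{k-1}\in\mathcal P_{k-1}$ as follows.

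Let $C_j\in\mathcal P_j$, for $j<k$, be the cells containing it, and let $\rho=\sum_{j<k}\rho_{C_j}$. Choose a maximal set of centres in $C_{k-1}$ with pairwise $\rho$-distances greater than $\varepsilon_k/2$. Assign each row of $C_{k-1}$ to a nearest centre. Each resulting cell has $\rho$-diameter at most $\varepsilon_k$. Finally, let $\mathcal P_h$ consist of singletons.

We bound the number of centres, assuming there are at least two. The distance $\rho(a,a')$ is the measure of $N(a)\triangle N(a')$ under a measure on $B$ of total mass at most $h$. Draw $\tau=\lceil4h\ln n/\varepsilon_k\rceil$ independent columns from the normalized measure. Two given centres agree on all of them with probability at most $e^{-\tau\varepsilon_k/(2h)}\le n^{-2}$. So some $\tau$ columns distinguish all the centres.

By (1), the rows have at most $(\tau+1)^s$ patterns on $\tau$ columns. Hence there are at most $(L^54^{g(k)})^s$ centres. Each power of two contributes at most $h$ to $\sum_{k<h}g(k)$, so this sum is at most $h(1+\log h)$. Consequently
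$$|\mathcal P_{h-1}|\le(4h^2L^5)^{hs}\le L^{8hs}=:Q.$$

**Step 2: building trees.** Working upwards, we partition every $C\in\mathcal P_j$ into the leaf sets of row trees of depth $h-j$. At level $h$ these are single leaves.

For $C\in\mathcal P_j$ with $j<h$, collect the trees of its subcells and pair them, leaving at most one unpaired. Give each pair, and the unpaired tree, a new root at level $j$. The pairing is specified below.

We identify a tree $S$ with its set of labels. Let $X(S)$ be the set of columns that are not constant on $S$. We claim that every tree $S$ collected at $C$ satisfies
$$w(C\times X(S))\le\frac{w(C\times B)}{8h}. \tag{3}$$

Fix a representative leaf below each node. If $b\in X(S)$, consider a lowest node on whose leaves $b$ is not constant. It has two children, and their representatives disagree on $b$.

Now take any binary node of $S$, at level $k$ with $j<k<h$. Among the integers in $(j,k]$ there is a $k'$ with $g(k')>(k-j)/2$. The representatives of the two children lie in a common cell of $\mathcal P_{k'}$ inside $C$. Their $\rho_C$-distance is therefore at most $\varepsilon_{k'}\le2^{-(k-j)}/(4h^2)$. The tree $S$ has at most $2^{k-j-1}$ nodes at level $k$. Summing over all binary nodes proves (3).

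Define the cost of pairing $S$ with $S'$ as
$$w(S\times X(S'))+w(S'\times X(S)).$$
If there are $f\ge2$ trees, a uniformly random maximum matching contains any given pair with probability at most $1/(f-1)$. By (3), its expected cost is at most
$$\frac f{f-1}\cdot\frac{w(C\times B)}{8h}\le\frac{w(C\times B)}{4h}.$$
We use a maximum matching of minimum cost, which can be computed in polynomial time. The total cost over all cells and levels is then at most $W/4$.

Let $f_j$ be the total number of trees at level $j$. We have $f_h=m$ and $f_j\le(f_{j+1}+Q)/2$. Hence $f_0\le m2^{-h}+Q$.

**Step 3: ordering the trees.** Call $(a,b)\in M$ *clean* if $b\notin X(S)$ whenever a tree containing $a$ was paired with a tree $S$. The clean entries have weight at least $3W/4$.

For each final tree and each coordinate $i$, order the children at every node by decreasing $x_i$ of their leaf sets. Let $(a,b)$ be clean, and choose $i$ with $x_i(a)>y_i(b)$. In the $i$th ordering of the tree containing $a$, every leaf before $a$ lies in a subtree $S$ that was paired with a subtree containing $a$ and satisfies
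$$x_i(S)\ge x_i(a)>y_i(b).$$
Thus column $b$ has a one on $S$. Being constant on $S$, it is all ones there. So the chain of this ordering contains $(a,b)$.

These $sf_0$ orderings cover all clean entries, so one of them has value at least $W/(2sf_0)$. The algorithm applies Lemma 4 to every final tree and returns the best ordering. ∎

**Proof of Theorem 3(a).** Give weight 1 to each uncovered one and weight 0 to all other entries. Apply Lemma 5 for every $h\le L$, add the best chain to the cover, and repeat. Each step covers a new entry. At the end, return this cover or the trivial one, whichever is smaller.

Let $h=\lfloor L/(16d\ell)\rfloor$. If $h=0$, the trivial cover meets the bound. Otherwise $L^{8hd}\le\sqrt n\le n2^{-h}$, so each step covers at least a $2^h/(4dn)$ fraction of the remaining ones. There are therefore $O(dLn2^{-h})$ steps. ∎

## 4. Two sampling lemmas

Fix a representation (1) with $d$ coordinates. A row $a$ *avoids* a nonempty column set $D$ if $N(a)\cap D=\varnothing$. Equivalently, $x_i(a)\le y_i(D)$ for all $i$. Let $z(C,D)$ be the fraction of rows in $C$ that avoid $D$.

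The first lemma splits the rows so that, on average, $r$ is small whenever $z$ is not tiny.

**Lemma 6.** Let $C$ be a nonempty row set, and let $\nu$ be an explicitly given distribution on nonempty column sets. Let $t,R$ be positive integers and $\varepsilon=2^{-R}$. In time polynomial in the input size and $t2^R$, one can sample a partition of $C$ into at most $(t2^R+1)^{tR}$ cells with the following property.

Choose $a\in C$ uniformly and $D\sim\nu$, independently of each other and of the partition. If $C'$ is the cell containing $a$, then
$$\mathbb E\bigl[r(C',D)\,\mathbf 1\{z(C',D)\ge\varepsilon\}\bigr]\le\frac{4Rd}{t}.$$
The expectation includes the randomness of the partition.

*Proof.* Put $\bar z=\max(z,\varepsilon)$ and $T=t/\varepsilon$. Starting from $\{C\}$, we perform $R$ rounds. In a round, each current cell $E$ is split as follows.

A *draw* returns the set $D$ with probability $\varepsilon\nu(D)/\bar z(E,D)$, and a blank with the remaining probability. A draw *hits* a row if it returns a set that the row avoids. Make $T$ independent draws. For each row of $E$, record the positions of its first $t$ hits, or of all its hits if there are fewer. Split $E$ according to these records. This produces at most $(T+1)^t$ cells.

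Let $p_a$ be the probability that a draw hits $a$. Its average over $a\in E$ is
$$\sum_D\varepsilon\nu(D)\frac{z(E,D)}{\bar z(E,D)}\le\varepsilon.$$

Fix $a\in E$ and a coordinate $i$. Let $E'$ be the new cell of $a$, and make one additional independent draw $D^*$. Suppose that $D^*$ hits $a$ and $i\in I(E',D^*)$. Every row of $E'$ avoids every recorded hit $D'$ of $a$, so
$$y_i(D^*)<x_i(E')\le y_i(D').$$
Extend the original $T$ draws to an infinite independent sequence. Then at least one of the following events occurs.

- Among the original $T$ draws and $D^*$, the draw $D^*$ is the unique hit of $a$ with smallest $y_i$. By symmetry this has probability at most $1/(T+1)$.
- The draw $D^*$ hits $a$ and has smaller $y_i$ than each of the first $t$ hits of $a$ in the infinite sequence. By symmetry this has probability at most $p_a/(t+1)$.

Summing over $i$ and averaging over $a\in E$ gives
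$$\mathbb E\bigl[\mathbf 1\{D^*\text{ hits }a\}\,r(E',D^*)\bigr]\le\frac{2\varepsilon d}{t},$$
where a blank contributes zero. Given the partition and $E'$, the row $a$ is uniform in $E'$. Substituting the distribution of $D^*$, we obtain, for an independent $D\sim\nu$,
$$\mathbb E\left[r(E',D)\,\frac{z(E',D)}{\bar z(E,D)}\right]\le\frac{2d}{t}. \tag{4}$$

Now let $C=E_0\supseteq\dots\supseteq E_R=C'$ be the successive cells of $a$. Write $z_j=z(E_j,D)$ and $\bar z_j=\bar z(E_j,D)$. If $z_{j+1}<\bar z_j/2$ for all $j<R$, induction gives $\bar z_j\le2^{-j}$, and hence $z_R<\varepsilon$. So if $z_R\ge\varepsilon$, some ratio $z_{j+1}/\bar z_j$ is at least $1/2$. Since $r$ is monotone,
$$r(C',D)\,\mathbf 1\{z_R\ge\varepsilon\}\le2\sum_{j<R}r(E_{j+1},D)\frac{z_{j+1}}{\bar z_j}.$$
Take expectations and apply (4) to each term. ∎

**Lemma 7.** Fix a column $b$ and a nonempty row set $C$. Let $a,a_1,\dots,a_q$ be independent uniform rows of $C$. Let $D$ be the set of columns that agree with $b$ on $a_1,\dots,a_q$. Then
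$$\Pr[M(a,b)=0\text{ and }a\text{ does not avoid }D]\le\frac d{q+1}.$$

*Proof.* If the event occurs, then $x_i(a)>y_i(b')$ for some $i$ and some $b'\in D$. Every $a_j$ with $M(a_j,b)=0$ has $M(a_j,b')=0$, so $x_i(a_j)\le y_i(b')<x_i(a)$. Thus, among those of the $q+1$ samples that have a zero in column $b$, the sample $a$ is the unique maximizer of $x_i$. For each $i$ this has probability at most $1/(q+1)$. ∎

## 5. Matrices with a larger chain cover

**Proposition 8.** There is an absolute constant $c>0$ such that the following holds for $d=\lfloor cL^{3/2}/\ell^6\rfloor$. Suppose that $\operatorname{ch}(M)\le d$, that $M$ has $m\ge n^{0.9}$ rows, and that $w$ is supported on $M$ with total weight 1 in each row. Then a randomized polynomial-time algorithm finds, with probability at least $1/(4d)$, a sequence $\pi$ of distinct rows with $w(F(\pi))\ge L^4$.

Throughout the proof, $\mu$ denotes the distribution $w/m$. A pair $(a,b)\sim\mu$ consists of a uniform row $a$ and a column $b$ drawn from $w(a,\cdot)$.

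### 5.1 Parameters

Set
$$J=6\ell,\qquad R=8\ell,\qquad \varepsilon=2^{-R},\qquad q=d/\varepsilon,\qquad t=\left\lfloor\frac L{10^4\ell^3}\right\rfloor,$$
$$\sigma=\frac{4JRd}{t}+2,\qquad s=\lceil8\sigma\rceil,\qquad \Lambda=(dJq+1)^s,\qquad h=\lceil\log(16s\Lambda L^4)\rceil .$$
The numbers $2^J$, $t2^R$ and $q$ are polynomial in $L$. For $c\le1$ and large $n$,
$$2^J\ge2dL^4,\qquad 2d\,2^J\varepsilon\le1,\qquad (t2^R+1)^{2JRt}\le2^{864\ell^3t}\le n^{0.1}. \tag{5}$$

We also have $s=O(c\sqrt L/\ell+1)$ and $h=O(s\ell)$, with absolute implied constants. Hence
$$\log(2^hL^{8hs})=O(s^2\ell^2)=O(c^2L+\ell^2).$$
Fix $c$ small enough that, for large $n$,
$$2^hL^{8hs}\le\sqrt n. \tag{6}$$
In particular, $h\le L$.

### 5.2 The algorithm

**The hierarchy.** We construct nested row partitions $\mathcal P_0=\{A\},\mathcal P_1,\dots,\mathcal P_{2J}$. The steps $0\le j<J$ form *phase 1*, and the steps $J\le j<2J$ form *phase 2*. In step $j$, do the following for each $C\in\mathcal P_j$, using fresh randomness.

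1. Partition the columns into *$C$-classes*. In phase 1 the classes are singletons. In phase 2, sample $q$ independent uniform rows of $C$. Two columns are then in the same class if they agree on all rows sampled at $C$ and at its ancestors in phase 2.
2. Let $\nu_C$ be the distribution of the $C$-class of $b$, where $(a,b)\sim\mu$ is conditioned on $a\in C$.
3. Split $C$ by Lemma 6, with distribution $\nu_C$ and parameters $t,R$. The resulting cells are the children of $C$ in $\mathcal P_{j+1}$.

By (5), every $\mathcal P_j$ has at most $n^{0.1}$ cells.

**Tree candidates.** For each phase $k\in\{1,2\}$, label a complete binary tree of depth $J$ as follows. Assign to the root a cell of $\mathcal P_{(k-1)J}$, chosen with probability proportional to its size. If an internal node has cell $C$, assign to its two children independently chosen children of $C$, again with probability proportional to size. Label each leaf by a uniform row of its cell. If the labels are distinct, take the best ordering, found by Lemma 4, as a candidate.

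**Submatrix candidates.** For each $C\in\mathcal P_{2J}$ and each column class $D$ of its parent, apply Lemma 5 to $M[C,D]$, with weights $w$ and depth $h$. This gives at most $n^2$ further candidates.

Return the candidate that maximizes $w(F(\pi))$. The running time is polynomial.

### 5.3 Analysis

Draw $(a,b)\sim\mu$ independently of the hierarchy. Let $C_j$ be the cell of $\mathcal P_j$ containing $a$, and let $D_j$ be the $C_j$-class containing $b$. Within each phase, both $C_j$ and $D_j$ shrink as $j$ increases. For $k\in\{1,2\}$ put
$$I_k=I(C_{kJ},D_{kJ-1}),\qquad r_k=|I_k|.$$
In particular, $r_1=r(C_J,\{b\})$. We distinguish two cases according to the expectations $\mathbb E r_k$, taken over both the hierarchy and $(a,b)$.

#### Case 1: $\mathbb E r_k\ge\sigma$ for some $k$

We show that the tree candidate of phase $k$ succeeds. For each coordinate $i$, let $\pi_i$ be the ordering that sorts the children at every node by decreasing $x_i$ of their cells.

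Fix a leaf position $v$. Let $a$ be its label, and draw $b$ from $w(a,\cdot)$. Given the hierarchy, $(a,b)$ has distribution $\mu$, and the cells on the path to $v$ are the $C_j$ defined above. Call $i$ *successful* if all labels before $v$ in $\pi_i$ have a one in column $b$. The expected contribution of $v$ to the value of $\pi_i$ equals the probability that $i$ is successful.

For each step $j$ of the phase, consider the node of level $j$ on the path to $v$. Let $C'_{j+1}$ be the cell of its child off the path. Given the hierarchy and $(a,b)$, this is distributed as the cell of $\mathcal P_{j+1}$ containing a uniform row of $C_j$. Also, given the hierarchy and $C_j$, the class $D_j$ has distribution $\nu_{C_j}$. Lemma 6 therefore shows that
$$Y_j:=r(C'_{j+1},D_j)\,\mathbf 1\{z(C'_{j+1},D_j)\ge\varepsilon\}$$
satisfies
$$\mathbb E Y_j\le4Rd/t. \tag{7}$$

Consider another leaf, with label $a'$, that branches off from the path at step $j$. Call it *exceptional* if either

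- (i) $z(C'_{j+1},D_j)<\varepsilon$ and $a'$ avoids $D_j$; or
- (ii) $M(a',b)=0$ and $a'$ does not avoid $D_j$.

Given the hierarchy, $(a,b)$ and $C'_{j+1}$, the label $a'$ is uniform in $C'_{j+1}$. So (i) has probability at most $\varepsilon$.

Event (ii) is impossible in phase 1. In phase 2, condition on $(a,b)$ and on all steps before step $j$. Then $a'$ and the $q$ rows sampled at $C_j$ are independent uniform rows of $C_j$. All columns of $D_j$ agree with $b$ on that sample. By Lemma 7, (ii) has probability at most $d/q=\varepsilon$.

Thus the event $\mathcal E$ that some leaf is exceptional has probability at most $2\cdot2^J\varepsilon$.

Suppose that $\mathcal E$ does not occur and that $i\in I_k$ is unsuccessful. Then some leaf before $v$ in $\pi_i$ has a label $a'$ with $M(a',b)=0$. Let it branch off at step $j$. Since (ii) fails, $a'$ avoids $D_j$. Since (i) fails, $z(C'_{j+1},D_j)\ge\varepsilon$. Furthermore,
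$$x_i(C'_{j+1})\ge x_i(C_{j+1})\ge x_i(C_{kJ})>y_i(D_{kJ-1})\ge y_i(D_j).$$
Hence $i$ is one of the coordinates counted by $Y_j$.

It follows that the number of successful coordinates is always at least
$$r_k-\sum_jY_j-d\,\mathbf 1_{\mathcal E}.$$
By (5) and (7), its expectation is at least $\sigma-4JRd/t-1=1$.

Sum over the $2^J$ leaves. The values of $\pi_1,\dots,\pi_d$ have expected sum at least $2^J$, so the best value $V$ of an ordering satisfies $\mathbb E V\ge2^J/d$. Since $V\le2^J$,
$$\Pr\left[V\ge\frac{2^J}{2d}\right]\ge\frac1{2d}.$$

Two leaves whose paths separate at step $j$ have equal labels with probability
$$\mathbb E\frac1{|C_j|}=\frac{\mathbb E|\mathcal P_j|}{m}\le n^{-0.8}.$$
So some label is repeated with probability at most $4^Jn^{-0.8}\le1/(4d)$. With probability at least $1/(4d)$, the tree therefore gives a candidate of weight at least $2^J/(2d)\ge L^4$.

#### Case 2: $\mathbb E r_1<\sigma$ and $\mathbb E r_2<\sigma$

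Given the hierarchy, call $(a,b)$ *good* if $r_1\le s$ and $r_2\le s$. By Markov's inequality, a random pair fails to be good with overall probability at most $1/4$. So, with probability at least $1/2$ over the hierarchy, the good pairs have $\mu$-measure at least $1/2$. Fix such a hierarchy.

The cells of $\mathcal P_{2J}$ with fewer than $\sqrt n$ rows carry $\mu$-measure at most $n^{0.6}/m\le1/4$. Hence there is a cell $C\in\mathcal P_{2J}$ with $|C|\ge\sqrt n$ whose good pairs have $w$-weight at least $|C|/4$.

We claim that the columns of these good pairs lie in at most $\Lambda$ classes of the parent of $C$. Let $\widehat C\in\mathcal P_J$ be the ancestor of $C$. The classes in question are the column patterns on a fixed set $S\subseteq\widehat C$ of at most $Jq$ sampled rows. For a good pair $(a,b)$ with $a\in C$, we have $r(\widehat C,\{b\})\le s$. The ones of $b$ on $S$ are therefore a union of at most $s$ sets of the form
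$$\{a'\in S:x_i(a')>y\},\qquad 1\le i\le d,\quad y\in\mathbb R.$$
There are at most $dJq$ nonempty sets of this form. So there are at most $(dJq+1)^s=\Lambda$ patterns, as claimed.

Some class $D$ thus contains good pairs of weight at least $|C|/(4\Lambda)$. Because $C\times D$ contains a good pair, $r(C,D)\le s$. By (2), the whole submatrix satisfies $\operatorname{ch}(M[C,D])\le s$.

By (6), $L^{8hs}\le|C|2^{-h}$. Lemma 5 now gives a candidate of weight at least
$$\frac{|C|/(4\Lambda)}{2s\,(|C|2^{-h}+L^{8hs})}\ge\frac{2^h}{16s\Lambda}\ge L^4 .$$
In this case the algorithm succeeds with probability at least $1/2$. This proves Proposition 8. ∎

### 5.4 Proof of Theorem 3(b)

Let $U\ne\varnothing$ be the set of ones not yet covered. We find a chain containing at least $L^4|U|/(2n)$ entries of $U$.

If some row contains at least $L^4|U|/n$ entries of $U$, take the sequence consisting of that row.

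Otherwise, keep only the rows containing at least $|U|/(2n)$ entries of $U$. Together they contain at least half of $U$, so there are at least $n/(2L^4)\ge n^{0.9}$ of them. In each kept row, spread weight 1 uniformly over its entries in $U$. Run the algorithm of Proposition 8 independently $4dn$ times on these rows. Except with probability at most $e^{-n}$, some run gives $w(F(\pi))\ge L^4$. Every entry has weight at most $2n/|U|$, so this chain contains at least $L^4|U|/(2n)$ entries of $U$.

Add the chain to the cover and repeat. If all runs fail in some step, return the trivial cover instead.

Initially $|U|\le n^2$, so $O((n/L^4)\log n)=O(n/L^3)$ successful steps cover $M$. For large $n$, the probability that any step fails is at most $ne^{-n}\le2^{-n}$. This completes the proof of Theorem 3, and hence of Theorems 1 and 2. ∎
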